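\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calA{\mathcal{A}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calI{\mathcal{I}}
\newcommand\calJ{\mathcal{J}}
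\newcommand\calK{\mathcal{K}}
\newcommand\calL{\mathcal{L}}
\newcommand\calN{\mathcal{N}}
\newcommand\calO{\mathcal{O}}
\newcommand\calV{\mathcal{V}}
\newcommand\fraka{\mathfrak{a}}
\newcommand\frakm{\mathfrak{m}}
\newcommand\floor[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Harbourne--Huneke containment and ordinary singularities]{The Harbourne--Huneke containment for configurations of hypersurfaces with ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. 13A15, 13D02, 14F18, 14N20, 52C35.}

\begin{abstract}
We introduce the class of ordinary divisors on $\PP^N$ and prove the Harbourne--Huneke containment, with the full conjectured exponent, for all forms that define such divisors. The points are arbitrary. In $\PP^3$ the result covers every product of linear forms, and every configuration of surfaces that looks locally like an arrangement of planes. The proof places an ideal of small regularity between a multiplier ideal and the ideal of the points. The conjecture for arbitrary forms is not settled here.
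\end{abstract}

\maketitle

\section{Introduction}

Let $R=\CC[x_0,\dots,x_N]$, with graded maximal ideal $\frakm$. If $I\subset R$ is a homogeneous radical ideal, its \emph{$m$-th symbolic power} $I^{(m)}$ is generated by the forms that vanish to order at least $m$ along the zero set of $I$. By \cite{ELS} and \cite{HoHu}, one has $I^{(r(m+N-1))}\subseteq (I^{(m)})^r$ whenever this zero set in $\PP^N$ is nonempty. Harbourne and Huneke \cite[Conjecture 2.1]{HH} conjectured that every fat point ideal satisfies the stronger containment
\begin{equation}\label{eqn:HH}
  I^{(rN)}\subseteq \frakm^{r(N-1)}I^r .
\end{equation}
For reduced points they also asked \cite[Question 4.2.3]{HH} whether
\begin{equation}\label{eqn:HHm}
  I^{(r(m+N-1))}\subseteq \frakm^{r(N-1)}(I^{(m)})^r
\end{equation}
holds for all $r,m\ge1$. In \cite[Question 3.1]{BGHN} the question was extended to all radical ideals, with $N$ replaced by the big height.

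Containments of this kind are known for squarefree monomial ideals \cite{CEHH}, for star configurations and generic determinantal ideals \cite{BGHN}, and for general points \cite{Malara}. Lin and Shen \cite{LS} proved them for the generalized star configurations of sufficiently generic hypersurfaces. Their numerical consequences are the inequalities of Chudnovsky and Demailly. These have recently been established for all finite sets by H\`a and Sivakumar \cite{HS}; see also \cite{DH} and \cite{PS}. For arbitrary radical ideals, the best published containment that we know is due to Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM}. It has the factor $\frakm^r$ in place of $\frakm^{r(N-1)}$, and so it settles big height two. The first case that it leaves open is that of $\PP^3$.

The results that reach the full exponent for $N\ge3$ all put conditions on the ideal. We put none on the ideal, and ask instead which forms in the left side of \eqref{eqn:HHm} belong to the right side. Products of linear forms are the first to test. They generate the symbolic powers of star configurations. Special arrangements also supplied the forms that refuted the related containment $I^{(3)}\subseteq I^2$; see \cite{DST}.

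We call a $\QQ$-divisor \emph{ordinary} if its fractional part is klt outside a curve and a finite set, and satisfies three local conditions along that curve (Definition \ref{def:ordinary}). The integral part and the isolated non-klt points are unrestricted. Our results are as follows.

\begin{Theorem}\label{thm:main}
Let $N\ge3$. Let $\calV$ be a nonempty finite set of proper irreducible subvarieties of $\PP^N$, with positive integers $m_V$, and put $I=\bigcap_{V\in\calV}I(V)^{(m_V)}$. Let $F\ne0$ be a form with $\mult_VF\ge r(m_V+N-1)$ for all $V\in\calV$.
\begin{enumerate}[\upshape(a)]
\item If $\frac1r\Div(F)$ is ordinary, then $F\in\frakm^{r(N-1)}I^r$.
\item Suppose that $N=3$, and that near each point the surface $F=0$ is analytically isomorphic to a union of planes. Then $F\in\frakm^{2r}I^r$. This applies to every product of linear forms.
\item Suppose that $N=3$, that $I$ is radical, and that the symbolic Rees algebra of $I$ is integral over the subalgebra spanned by products of linear forms. Then $I^{(r(m+2))}\subseteq\frakm^{2r}(I^{(m)})^r$ for all $r,m\ge1$.
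\end{enumerate}
\end{Theorem}

Since $Nm_V\ge m_V+N-1$, part (a) applies to both \eqref{eqn:HH} and \eqref{eqn:HHm}. In particular, no arrangement of planes, however special and with whatever multiplicities, refutes either containment in $\PP^3$. The exponent is optimal, as star configurations show.

Theorem \ref{thm:main} falls short of the conjecture, even in $\PP^3$, because we have not been able to remove the hypothesis on $F$. Remark \ref{rmk:limit} explains where it is used.

The passage from multiplier ideals to containments follows \cite{ELS} and \cite{BHM}, and the use of vanishing theorems for this problem goes back to Esnault and Viehweg \cite{EV}. That method gives the full exponent at once when the multiplier ideal has finite cosupport. When the cosupport contains curves, the multiplier ideal can have generators of too high a degree, and so can the ideal of the points (Examples \ref{exam:drop} and \ref{exam:keep}). The new step is Theorem \ref{thm:regular}, which finds a good ideal between the two. It rests on a dichotomy: a curve that obstructs the vanishing of $H^2$ can be thinned without losing the vanishing of $H^1$.

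\section{Ordinary divisors}

Throughout, $N\ge3$, and all $\QQ$-divisors are effective. We write $\calJ(B)$ for the multiplier ideal of a $\QQ$-divisor $B$ on a smooth variety. Its zero set is the \emph{non-klt locus} of $B$. The following standard facts can be found in \cite[Chapter 9]{Laz}.
\begin{enumerate}[(M-1)]
\item (Nadel vanishing.) On $\PP^n$, one has $H^i(\calJ(B)(u))=0$ for $i>0$ and $u>\deg B-n-1$.
\item If $V$ is an irreducible subvariety of codimension $c$, then $\calJ(B)$ vanishes along $V$ to order at least $\floor{\mult_VB}-c+1$.
\item One has $\calJ(B+D)=\calJ(B)\otimes\calO(-D)$ for an integral divisor $D$. Moreover, $\calJ(rB)\subseteq\calJ(B)^r$ for every positive integer $r$ (subadditivity).
\end{enumerate}
We also make repeated use of an elementary fact. If $\calF'\subseteq\calF$ are coherent sheaves and $\calF/\calF'$ has finite length, then $H^1(\calF'(u))\to H^1(\calF(u))$ is surjective.

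\subsection{Definition and examples}
Let $B$ be a $\QQ$-divisor on $\PP^N$. Blow up a point $p$ and restrict the strict transform of $B$ to the exceptional divisor. The result is the \emph{tangent cone} $T_p(B)$, a $\QQ$-divisor of degree $\mult_pB$ on $\PP^{N-1}$. Likewise, blow up the smooth part of an irreducible curve $C$ and restrict the strict transform to a general fiber of the exceptional divisor. The result is the \emph{normal cone} of $B$ along $C$, a $\QQ$-divisor of degree $\mult_CB$ on $\PP^{N-2}$.

\begin{Definition}\label{def:ordinary}
Suppose first that $\floor{B}=0$. We call $B$ \emph{ordinary} if its non-klt locus has dimension at most one, and the union $Y$ of the curves in this locus satisfies the following conditions.
\begin{enumerate}[(O-1)]
\item At each point of $Y$, the analytic branches are smooth and have distinct tangent lines.
\item At each singular point $p$ of $Y$, the non-klt locus of $T_p(B)$ is finite.
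\item Along each component of $Y$, the normal cone of $B$ is klt.
\end{enumerate}
An arbitrary $\QQ$-divisor $B$ is \emph{ordinary} if $B-\floor{B}$ is.
\end{Definition}

\begin{Remark}\label{rmk:P3}
When $N=3$ and $\floor B=0$, the dimension condition is automatic. Conditions (O-2) and (O-3) then say only that the tangent cones and normal cones in question have all coefficients less than $1$.
\end{Remark}

\begin{Example}\label{exam:arr}
Let $N=3$, and suppose that the support of $B$ is locally analytically a union of planes. Then $B$ is ordinary. To see this, we may assume that $\floor B=0$. The non-klt locus of a weighted arrangement is a union of flats \cite{Mus,Tei}. So $Y$ is locally a union of lines through a point, which gives (O-1). The tangent cones and normal cones are defined by planes of the local arrangement, with their original coefficients. Hence Remark \ref{rmk:P3} applies.

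For $N\ge4$, a weighted hyperplane arrangement is ordinary as soon as its fractional part has no non-klt flat of dimension at least two.
\end{Example}

In the rest of this section we work with the following data.

\begin{Setting}\label{set:B}
Let $B$ be an ordinary $\QQ$-divisor on $\PP^N$ of degree $d$, with $\floor B=0$. Let $C_1,\dots,C_s$ be the components of $Y$, and put $\mu_i=\mult_{C_i}B$. For a point $p$, put $\mu_p=\mult_pB$. Note that $\mu_i\le d$ and $\mu_p\le d$. Fix a finite set $\Sigma\subset\PP^N$ that contains the singular points of $Y$.
\end{Setting}

For $e\in\ZZ_{\ge0}^s$, let $\calL_e$ be the ideal sheaf of functions that vanish to order at least $e_i$ along $C_i$ for every $i$. We order $\ZZ^s$ componentwise and write $\varepsilon_i$ for the unit vectors. For a rational number $0<\rho\le1$, define $a(\rho)\in\ZZ_{\ge0}^s$ by
\[
  a_i(\rho)\coloneqq\max\{0,\ \floor{\rho\mu_i}-N+2\}.
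\]

\begin{Lemma}\label{lem:generic}
We have $\calJ(B)\subseteq\calL_{a(1)}$, and the quotient has finite length.
\end{Lemma}

\begin{proof}
The inclusion is (M-2). It remains to prove equality at the generic point of each $C_i$. Near that point, let $\sigma$ be the blow-up of $C_i$, with exceptional divisor $E$, and write $\sigma^*B=B'+\mu_iE$. By (O-3) and the restriction theorem \cite[Theorem 9.5.1]{Laz}, the pair $(E,B'|_E)$ is klt over a dense open subset of $C_i$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the divisor $B'+(\mu_i-\floor{\mu_i})E$ is klt near that part of $E$. The relative canonical divisor is $(N-2)E$. So the birational transformation rule \cite[Theorem 9.2.33]{Laz} gives $\calJ(B)=\sigma_*\calO((N-2-\floor{\mu_i})E)$ at the generic point of $C_i$, as required.
\end{proof}

\subsection{Sheaves along a curve}
Let $\pi\colon X\to\PP^N$ be the blow-up of $\Sigma$, with exceptional divisors $E_p$. By (O-1), the strict transforms $\widetilde C_1,\dots,\widetilde C_s$ are smooth and pairwise disjoint, and they meet each $E_p$ transversally.

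\begin{Notation}\label{not:curve}
Fix an index $i$. Let $\delta=\deg C_i$, and let $g$ be the genus of $\widetilde C_i$. Let $Q$ be the set of points of $\widetilde C_i$ lying over $\Sigma$, and put $\mu_q=\mu_{\pi(q)}$ for $q\in Q$. Let $\calN$ be the conormal bundle of $\widetilde C_i$ in $X$. Write $\gamma$ for its degree and $\beta$ for its smallest Harder--Narasimhan slope. Finally, consider the affine function
\[
  \Phi(y)\coloneqq\gamma+y\beta .
\]
\end{Notation}

In characteristic zero, tensor products and symmetric powers of semistable bundles on a curve are semistable \cite[Sections 3.1 and 3.2]{HL}. In particular, the smallest slope of $\Sym^y\calN$ is $y\beta$. By adjunction,
\begin{equation}\label{eqn:genus}
  2g-2=-(N+1)\delta+(N-1)|Q|-\gamma .
\end{equation}

For $\rho$ and $e$ as above, put
\[
  \calK^\rho_e\coloneqq\calL_e\cap\bigcap_{p\in\Sigma}\frakm_p^{\floor{\rho\mu_p}-N+1},
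\]
where nonpositive powers of $\frakm_p$ are the unit ideal. The first lemma is a vanishing criterion for one layer along $C_i$.

\begin{Lemma}\label{lem:layer}
Suppose that $e+\varepsilon_i\le a(\rho)$, and that the integer $u$ satisfies
\[
  \Phi(e_i)+(u+N+1)\delta>\sum_{q\in Q}\floor{\rho\mu_q}.
\]
Then $H^1\big((\calK^\rho_e/\calK^\rho_{e+\varepsilon_i})(u)\big)=0$.
\end{Lemma}

\begin{proof}
Write $b_p=\floor{\rho\mu_p}-N+1$. On $X$, consider the sheaves
\[
  \calF_e\coloneqq\Big(\bigcap_l\calI_{\widetilde C_l}^{\,e_l}\Big)\otimes\calO\Big(-\sum_{p\in\Sigma}b_pE_p\Big).
\]
Then $\pi_*\calF_e=\calK^\rho_e$. The quotient $\calF_e/\calF_{e+\varepsilon_i}$ is the vector bundle
\[
  \calE\coloneqq\Sym^{e_i}\calN\otimes\calO\Big(-\sum_{q\in Q}b_{\pi(q)}\,q\Big)
\]
on $\widetilde C_i$.

We claim that $R^1\pi_*\calF_{e+\varepsilon_i}$ vanishes at each $p\in\Sigma\cap C_i$. By transversality, the restriction of $\calF_{e+\varepsilon_i}$ to $E_p\cong\PP^{N-1}$ is $\calA(b_p)$. Here $\calA$ is the ideal of a fat point scheme, which has multiplicity $(e+\varepsilon_i)_l$ at the tangent direction of each branch of $C_l$ through $p$. Since $-E_p$ is $\pi$-ample near $E_p$, Serre vanishing and descending induction reduce the claim to
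\begin{equation}\label{eqn:planar}
  H^1(E_p,\calA(b))=0\qquad\text{for all }b\ge b_p.
\end{equation}
There are two cases.
\begin{enumerate}[(i)]
\item Suppose that $p$ is a smooth point of $Y$. Then $\calA$ defines a single point of multiplicity $e_i+1$. Since $b_p\ge\floor{\rho\mu_i}-N+1\ge e_i$, the vanishing \eqref{eqn:planar} holds.
\item Suppose that $p$ is a singular point of $Y$. The divisor $T_p(B)$ has multiplicity at least $\mu_l$ at the tangent direction of any branch of $C_l$. So (M-2) and the inequality $e+\varepsilon_i\le a(\rho)$ give $\calJ(\rho T_p(B))\subseteq\calA$. The quotient has finite length by (O-2). Since $b_p>\rho\mu_p-N$, we obtain \eqref{eqn:planar} from (M-1).
\end{enumerate}

The claim shows that $\calK^\rho_e/\calK^\rho_{e+\varepsilon_i}\cong\pi_*\calE$. The map $\widetilde C_i\to C_i$ is finite, so it suffices to prove that $H^1(\calE\otimes\pi^*\calO(u))=0$. By Serre duality, this holds if the smallest slope of the bundle exceeds $2g-2$. By \eqref{eqn:genus}, the difference between these two numbers is
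\[
  e_i\beta+u\delta-\sum_{q\in Q}b_{\pi(q)}-(2g-2)=\Phi(e_i)+(u+N+1)\delta-\sum_{q\in Q}\floor{\rho\mu_q},
\]
which is positive by assumption.
\end{proof}

The next inequality records that $B$ is effective. It is an elementary relative of Kawamata's subadjunction formula \cite{Kaw}.

\begin{Lemma}\label{lem:positive}
For $0<\rho\le1$, we have
\[
  \Phi(\rho\mu_i-N+1)+\rho d\delta\ge\sum_{q\in Q}\rho\mu_q .
\]
\end{Lemma}

\begin{proof}
Choose $n>0$ such that $nB$ is integral. The strict transform $B_X=\pi^*B-\sum_p\mu_pE_p$ has degree $D\coloneqq d\delta-\sum_q\mu_q$ on $\widetilde C_i$. The leading term of the equation of $nB_X$ along $\widetilde C_i$ is a nonzero section $f$ of $\Sym^{n\mu_i}\calN\otimes\calO(nB_X)$.

List the Harder--Narasimhan slopes of $\calN$, repeated according to rank, as $\beta=\beta_1\le\dots\le\beta_{N-1}$. Their sum is $\gamma$. Near a general point of $\widetilde C_i$, choose a frame $y_1,\dots,y_{N-1}$ adapted to the filtration, with $y_l$ of slope $\beta_l$. The Harder--Narasimhan filtration of $\Sym^{n\mu_i}\calN$ is then the filtration that gives the monomial $y^v$ the slope $\sum_lv_l\beta_l$. Let $\sigma$ be the least slope of a monomial occurring in $f$. Then $f$ has nonzero image in a semistable bundle of slope $\sigma+nD$. Hence $\sigma+nD\ge0$.

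Put $w_l=\beta_l-\beta\ge0$, so that $w_1=0$. Then $\sigma=n\mu_i\beta+\ord_w(f)$, where $\ord_w$ is the order with respect to the weights $w_l$. At a general point, $f$ defines $n$ times the normal cone of $B$ along $C_i$, and this cone is klt by (O-3). On the chart $y_1=1$ of $\PP^{N-2}$, the monomial valuation $\ord_w$ has log discrepancy $\sum_lw_l$. Therefore $\ord_w(f)\le n\sum_lw_l$; this is also true, trivially, when $w=0$. We conclude that
\[
  \mu_i\beta+\big(\gamma-(N-1)\beta\big)+D\ge0 .
\]
The middle term equals $\sum_lw_l$ and so is nonnegative. Hence the inequality remains valid when the other two terms are multiplied by $\rho$. This is the assertion.
\end{proof}

We can now prove the dichotomy mentioned in the introduction. Informally, if the criterion of Lemma \ref{lem:layer} fails for some layer along $C_i$, then it holds one degree higher for that layer and for all deeper ones. Moreover, it does so with all the conditions that $B$ imposes at the points of $\Sigma$.

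\begin{Proposition}\label{prop:dichotomy}
Let $j\ge0$ be an integer with $\lambda\coloneqq(j+N-1)/\mu_i\le1$, and suppose that
\begin{equation}\label{eqn:bad}
  \Phi(j)+\floor d\,\delta\le\sum_{q\in Q}\floor{\lambda\mu_q}.
\end{equation}
Then $(1-\lambda)d<1$, and
\begin{equation}\label{eqn:good}
  \Phi(y)+(\floor d+1)\delta>\sum_{q\in Q}\floor{\mu_q}\qquad\text{for all $y$ with } j\le y\le\mu_i-N+1 .
\end{equation}
\end{Proposition}

\begin{proof}
Put $t=\floor d+1-\lambda d$, so that $t>(1-\lambda)d\ge0$. Let $\theta_q$ be the fractional part of $\lambda\mu_q$. Lemma \ref{lem:positive} with $\rho=\lambda$ gives
\begin{equation}\label{eqn:level}
  \Phi(j)+\lambda d\delta\ge\sum_{q\in Q}\lambda\mu_q .
\end{equation}
Comparing this with \eqref{eqn:bad}, we find that
\begin{equation}\label{eqn:frac}
  \sum_{q\in Q}\theta_q\le(\lambda d-\floor d)\delta=(1-t)\delta .
\end{equation}
In particular $t\le1$, and hence $(1-\lambda)d<1$.

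Let $S=\{q\in Q:\floor{\mu_q}>\floor{\lambda\mu_q}\}$. Since $\mu_q\le d$, we have $\mu_q-\lambda\mu_q<t\le1$. So every $q\in S$ satisfies
\[
  \floor{\mu_q}=\floor{\lambda\mu_q}+1\qquad\text{and}\qquad\theta_q>1-t .
\]
If $S$ is nonempty, then \eqref{eqn:frac} gives $(1-t)|S|<(1-t)\delta$. Thus $|S|<\delta$ in all cases. Using \eqref{eqn:level} again, we obtain
\[
  \Phi(j)+(\floor d+1)\delta-\sum_{q\in Q}\floor{\mu_q}\ \ge\ t\delta+\sum_{q\in Q}\theta_q-|S|\ \ge\ t(\delta-|S|)>0 .
\]
This proves \eqref{eqn:good} for $y=j$. For $y=\mu_i-N+1$, it follows from Lemma \ref{lem:positive} with $\rho=1$, because $\floor d+1>d$. Since $\Phi$ is affine, it holds for all intermediate values of $y$.
\end{proof}

\section{Regularity and generators above the multiplier ideal}

We keep the following assumptions throughout this section.

\begin{Setting}\label{set:I}
Let $\calV$ be a nonempty finite set of proper irreducible subvarieties of $\PP^N$, with positive integers $m_V$. Put $I=\bigcap_VI(V)^{(m_V)}$, and let $\widetilde I$ be the associated ideal sheaf. Let $B$ be an ordinary $\QQ$-divisor of degree $d$ such that
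\[
  \mult_VB\ge m_V+N-1\qquad\text{for all }V\in\calV .
\]
Put $k\coloneqq\floor d-N+1$. As $d\ge N$, we have $k\ge1$.
\end{Setting}

\subsection{The fractional case}
Recall that a coherent sheaf $\calI$ is \emph{$k$-regular} if $H^i(\calI(k-i))=0$ for all $i\ge1$. For an ideal sheaf $\calI$, we write $\Gamma_*(\calI)\subseteq R$ for the corresponding saturated ideal. If $\calI$ is $k$-regular, then $\Gamma_*(\calI)$ is generated in degrees at most $k$ \cite[Section 1.8]{Laz}.

\begin{Theorem}\label{thm:regular}
In Setting \ref{set:I}, suppose that $\floor B=0$. Then there is a $k$-regular ideal sheaf $\calI$ with $\calJ(B)\subseteq\calI\subseteq\widetilde I$.
\end{Theorem}

\begin{proof}
By (M-2), every $V\in\calV$ lies in the non-klt locus of $B$. So $V$ is either a point or one of the curves $C_i$. Let $Z$ be the set of points in $\calV$. We use Setting \ref{set:B}, with $\Sigma$ the union of $Z$ and the singular locus of $Y$. Put $a^0_i=m_{C_i}$ if $C_i\in\calV$, and $a^0_i=0$ otherwise. Then $a^0\le a(1)$. For $a^0\le a\le a(1)$, consider
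\[
  \calI_a\coloneqq\calL_a\cap\bigcap_{p\in Z}\frakm_p^{m_p}.
\]
By (M-2), we have $\calJ(B)\subseteq\calI_a\subseteq\widetilde I$.

Since $k-1>d-N-1$, it follows from (M-1) and Lemma \ref{lem:generic} that $H^1(\calI_{a(1)}(k-1))=0$. Choose $a$ minimal subject to
\[
  a^0\le a\le a(1)\qquad\text{and}\qquad H^1(\calI_a(k-1))=0 .
\]
We claim that $\calI_a$ is $k$-regular. The scheme that it defines has dimension at most one. So for $i\ge3$ we have $H^i(\calI_a(k-i))\cong H^i(\calO(k-i))=0$. Moreover, $\calL_a/\calI_a$ has finite length and $N\ge3$, so that
\[
  H^2(\calI_a(k-2))\cong H^1\big((\calO/\calL_a)(k-2)\big).
\]
Assume, for a contradiction, that this group is nonzero. We first locate a layer responsible for this, and then show that $a$ can be lowered.

\begin{enumerate}[(i)]
\item Attach to each pair $(i,j)$ with $0\le j<a_i$ the number $(j+N-1)/\mu_i$. It lies in $(0,1]$ because $a\le a(1)$. List the pairs so that these numbers are nondecreasing. Starting from the zero vector, we reach $a$ by following the list, where the pair $(i,j)$ raises the $i$-th coordinate from $j$ to $j+1$.

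Consider the first step $e\to e+\varepsilon_i$ after which $H^1((\calO/\calL_{e+\varepsilon_i})(k-2))$ is nonzero. Put $j=e_i$ and $\lambda=(j+N-1)/\mu_i$. By the choice of the order, $e+\varepsilon_i\le a(\lambda)$. Since $H^1((\calO/\calL_e)(k-2))=0$, we have
\[
  H^1\big((\calL_e/\calL_{e+\varepsilon_i})(k-2)\big)\ne0 .
\]
The sheaf $\calK^\lambda_e/\calK^\lambda_{e+\varepsilon_i}$ is a subsheaf of $\calL_e/\calL_{e+\varepsilon_i}$ of finite colength. So its twist by $k-2$ has nonzero $H^1$ as well. Hence the inequality in Lemma \ref{lem:layer} fails for $\rho=\lambda$ and $u=k-2$. As $k+N-1=\floor d$, this says exactly that \eqref{eqn:bad} holds. Thus Proposition \ref{prop:dichotomy} applies to $C_i$.

\item Put $a'=a-\varepsilon_i$. Then $j\le a'_i\le\mu_i-N+1$. We check that $a'\ge a^0$. This is clear unless $C_i\in\calV$. In that case, $(1-\lambda)\mu_i\le(1-\lambda)d<1$ gives
\[
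  j=\lambda\mu_i-N+1>\mu_i-N\ge m_{C_i}-1,
\]
and so $a'_i\ge j\ge m_{C_i}$.

By \eqref{eqn:good} with $y=a'_i$, Lemma \ref{lem:layer} applies with $\rho=1$ and $u=k-1$. It gives $H^1((\calK^1_{a'}/\calK^1_a)(k-1))=0$. For $p\in Z$ we have $\floor{\mu_p}-N+1\ge m_p$. So $\calK^1_{a'}\subseteq\calI_{a'}$, and $\calK^1_{a'}/\calK^1_a$ is a subsheaf of $\calI_{a'}/\calI_a$ of finite colength. Therefore $H^1((\calI_{a'}/\calI_a)(k-1))=0$. Together with $H^1(\calI_a(k-1))=0$, this yields $H^1(\calI_{a'}(k-1))=0$.
\end{enumerate}
This contradicts the minimality of $a$. Hence $\calI=\calI_a$ is $k$-regular.
\end{proof}

The next two examples in $\PP^3$ show that neither $\calJ(B)$ nor $\widetilde I$ can serve as $\calI$ in general.

\begin{Example}\label{exam:drop}
Take $n\ge4$ planes in general position, each with coefficient $1-\eta$, where $0<\eta<1/n^2$ is rational. Through each of their $\binom n2$ lines of intersection, add a general plane with coefficient $2\eta$. The resulting divisor $B$ has degree $n+n(n-2)\eta$, so $k=n-2$. It has multiplicity $2$ along the lines and multiplicity $3+3\eta$ at the $\binom n3$ vertices. Let $I$ be the ideal of the vertices. Here $\calJ(B)$ is the ideal of the union of the lines. This is a star configuration of codimension two, and its generators have degree $k+1$. So some lines must be discarded.
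\end{Example}

\begin{Example}\label{exam:keep}
Let $I$ be the ideal of $k+1$ points on a line $L$, and let $0<\eta<1/k$ be rational. Take three planes through $L$, each with coefficient $(2+\eta)/3$. Through each of the points, add a general plane with coefficient $1-\eta$. Then $B$ has multiplicity $3$ at the points and degree $k+3-k\eta$. Every form of degree $k$ in $I$ vanishes on $L$. So the line must be kept.
\end{Example}

\subsection{The general case}
We write $(I_{\le k})$ for the ideal generated by the forms in $I$ of degree at most $k$.

\begin{Theorem}\label{thm:generators}
In Setting \ref{set:I}, we have $\Gamma_*(\calJ(B))\subseteq(I_{\le k})$.
\end{Theorem}

\begin{proof}
Let $G$ be an equation of $\floor B$. Put $B_0=B-\floor B$ and $d_0=\deg B_0$. By (M-3), we have $\Gamma_*(\calJ(B))=G\cdot\Gamma_*(\calJ(B_0))$. Put $m'_V=m_V-\mult_VG$, so that $\mult_VB_0\ge m'_V+N-1$.

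Suppose first that some $m'_V$ is positive, and let $I'=\bigcap_{m'_V>0}I(V)^{(m'_V)}$. By Theorem \ref{thm:regular}, the ideal $\Gamma_*(\calJ(B_0))$ lies in the ideal generated by the forms in $I'$ of degree at most $\floor{d_0}-N+1=k-\deg G$. Since $GI'\subseteq I$, the assertion follows.

Suppose next that no $m'_V$ is positive. Then $G\in I$, and it suffices to show that $G\in(I_{\le k})$. We may assume that $j\coloneqq\deg G-k=N-1-\floor{d_0}$ is positive. For each $V\in\calV$, the integer $\mult_VG$ is at least $m_V+N-1-d_0$, and hence at least $m_V+j$. So all partial derivatives of $G$ of order $j$ lie in $I$. They have degree $k$, and by Euler's formula $G$ lies in the ideal that they generate.
\end{proof}

\section{Harbourne--Huneke containment problem for ordinary forms}

It remains to pass from the degrees of generators to the containments \eqref{eqn:HH} and \eqref{eqn:HHm}. For forms $f_\alpha$ and exponents $c_\alpha\ge0$, we write $\calJ(\prod_\alpha f_\alpha^{c_\alpha})\subseteq R$ for the multiplier ideal on the affine space $\CC^{N+1}$. It is homogeneous. Away from the origin, it is the pullback of the multiplier ideal of $B=\sum_\alpha c_\alpha\Div(f_\alpha)$, because multiplier ideals commute with smooth pullback. Therefore
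\begin{equation}\label{eqn:cone}
  \calJ\Big(\prod_\alpha f_\alpha^{c_\alpha}\Big)\subseteq\Gamma_*(\calJ(B)).
\end{equation}

\begin{Lemma}\label{lem:subadd}
Let $F$ be a nonzero form of degree $D$, let $I$ be a homogeneous ideal, and put $k=\floor{D/r}-N+1$. If $\calJ(F^{1/r})\subseteq(I_{\le k})$, then $F\in\frakm^{r(N-1)}I^r$.
\end{Lemma}

\begin{proof}
By (M-3), we have $(F)=\calJ(F)\subseteq\calJ(F^{1/r})^r\subseteq(I_{\le k})^r$. So $F$ is a combination of products of $r$ forms in $I$, each of degree at most $k$. The coefficients can be taken homogeneous, and their degrees are then at least $D-rk\ge r(N-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a), the divisor $B=\frac1r\Div(F)$ satisfies Setting \ref{set:I}. So Theorem \ref{thm:generators}, the inclusion \eqref{eqn:cone} and Lemma \ref{lem:subadd} give the result. Part (b) follows from (a) and Example \ref{exam:arr}.

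For (c), the hypothesis means that $\bigoplus_{n\ge0}I^{(n)}T^n$ is integral over the span of the elements $fT^n$, where $f\in I^{(n)}$ is a product of linear forms. Put $n=r(m+2)$, and let $F\in I^{(n)}$ be a nonzero form of degree $D$. Taking the bihomogeneous part of an equation of integral dependence, we get
\[
  F^u+A_1F^{u-1}+\dots+A_u=0,
\]
where $A_l$ is a linear combination of products of $lD$ linear forms, each product lying in $I^{(ln)}$. Let $w=u!$. Let $f_1,\dots,f_h$ be the $(w/l)$-th powers of the products that occur in $A_l$, for $1\le l\le u$. Each $f_\alpha$ is a product of $wD$ linear forms and lies in $I^{(wn)}$. By the valuative criterion, $F^w$ is integral over $\fraka=(f_1,\dots,f_h)$. The summation formula for multiplier ideals \cite{Tak,JM} now gives
\[
  \calJ(F^{1/r})\subseteq\calJ(\fraka^{1/(wr)})=\sum_{c_1+\dots+c_h=1/(wr)}\calJ(f_1^{c_1}\cdots f_h^{c_h}).
\]
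Rational exponents $c_\alpha\ge0$ suffice in this sum, since a multiplier ideal is unchanged when all exponents are increased slightly. Each divisor $\sum_\alpha c_\alpha\Div(f_\alpha)$ is a weighted arrangement of planes of degree $D/r$. It has multiplicity at least $m+2$ along every component of the zero set of $I$. By Example \ref{exam:arr}, Theorem \ref{thm:generators} and \eqref{eqn:cone}, each summand lies in the ideal generated by the forms in $I^{(m)}$ of degree at most $\floor{D/r}-2$. Lemma \ref{lem:subadd} completes the proof.
\end{proof}

The containments are linear in $F$. So Theorem \ref{thm:main}(a) has the following consequence for whole graded pieces.

\begin{Corollary}\label{cor:general}
Let $I$ be the radical ideal of a finite set in $\PP^N$. Suppose that $\frac1r\Div(F)$ is ordinary for a general form $F$ of degree $D$ in $I^{(r(m+N-1))}$. Then \eqref{eqn:HHm} holds in degree $D$. The same statement holds for \eqref{eqn:HH} and any fat point ideal.
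\end{Corollary}

In $\PP^3$, this restricts what a counterexample can look like. Write a general form in the offending degree as $G^rF_0$, where every irreducible factor of $F_0$ has multiplicity less than $r$. Let $Y$ be the union of the non-klt curves of $\frac1r\Div(F_0)$. By Remark \ref{rmk:P3}, one of the following must occur:
\begin{itemize}
\item the curve $Y$ has a singular branch, or two tangent branches;
\item the tangent cone of $F_0$ has a factor of multiplicity at least $r$, either at a singular point of $Y$ or generically along a component of $Y$.
\end{itemize}

\begin{Remark}\label{rmk:limit}
Ordinarity is used to ensure that only orders of vanishing, along curves and at points, enter Lemmas \ref{lem:generic}, \ref{lem:layer} and \ref{lem:positive}. Proposition \ref{prop:dichotomy} then depends on the trivial bound $\mu_q\le d$. For an arbitrary divisor, the multiplier ideal is computed by other valuations as well, and these need not satisfy such a bound. For $N\ge4$ there is the further difficulty of non-klt components of dimension at least two.
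\end{Remark}

\begin{Question}
Does Theorem \ref{thm:generators} hold for every $\QQ$-divisor on $\PP^3$?
\end{Question}

By Lemma \ref{lem:subadd}, a positive answer would prove \eqref{eqn:HH} and \eqref{eqn:HHm} in $\PP^3$.

\end{document}
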